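\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{que}{Question}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title{Playing repeated games when some players have sublinear randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much entropy a given set of players needs in a Nash equilibrium of a
game repeated $n$ times. For the set of all players, Arthaud proved that the
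answer is $O(1)$ or $\Omega(n)$, and characterized the first case using an
auxiliary equilibrium of unbounded length. We extend this 0--1 law to every set
of players in almost every game, and show that it is false in general. For all
games with a public randomization device we find its replacement: the entropy is
$O(n^{2/3})$ or $\Omega(n)$, a decidable condition on the stage game tells
which, and the exponent $2/3$ is optimal. Without such a device, both the gap
and the decidability fail for three players. The entropy can be sublinear and
yet exceed any prescribed sublinear function infinitely often, and the condition
in Arthaud's theorem is undecidable.
\end{abstract}

\tableofcontents

\section{Introduction}
We consider finitely repeated games in which randomness is scarce for some of
the players. Repeating an equilibrium of the stage game $n$ times costs linear
entropy to every player who mixes in it. Other equilibria can be much cheaper,
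because a short final phase of rewards can sustain a long phase of pure play.
For a set $T$ of players, let $e_T(n)$ be the least entropy that they use in a
Nash equilibrium of the $n$-round game. The other players may randomize freely.

\begin{que}\label{q1}
For which games and sets $T$ is $e_T(n)$ sublinear?
\end{que}
\begin{que}\label{q2}
Is a sublinear $e_T(n)$ always bounded? If not, how large can it be?
\end{que}
\begin{que}\label{q3}
Can the answers be computed from the stage game?
\end{que}

Budinich and Fortnow~\cite{BF11} showed that matching pennies requires linear
randomness. Hub\'a\v{c}ek, Naor and Ullman~\cite{HNU16} gave sufficient
conditions for linear and for constant entropy in general games.
Arthaud~\cite[Theorem~5.1]{Art23} then answered Questions~\ref{q1} and~\ref{q2}
when $T$ is the set $A$ of all players. Call a player \emph{rewardable} if some
equilibrium of some finite repetition pays them more than their minmax on
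average. His theorem says that $e_A(n)=O(1)$ if the pure minmax profile is
weakly dominated by an average of pure outcomes in which all non-rewardable
players best respond, and that $e_A(n)=\Omega(n)$ otherwise.

This leaves two gaps. For a proper subset $T$ and more than two players,
\cite[Theorem~5.5]{Art23} gives a necessary condition and a sufficient condition
that do not match, and no 0--1 law. And even for $T=A$, being rewardable refers
to repetitions of unbounded length, so Question~\ref{q3} was open beyond two
players.

\subsection{Our results}
We work in the model of~\cite{Art23}: equilibria are exact, only realized
actions are observed, and entropy is measured on the worst history. Our first
result contains Arthaud's theorem as the case $T=A$.

\begin{thm}[Informal version of Theorem~\ref{thm:law} and Corollary~\ref{cor:generic}]
The 0--1 law and its characterization extend to $T$ whenever $T$ contains all
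rewardable players, or at most one player is not rewardable. In almost every
game this covers every $T$, and the condition involves only the stage game.
\end{thm}

The main result treats arbitrary $T$ without genericity. It uses a set $Q_T$ of
payoff profiles that can be computed from the stage game. One direction holds in
all games. The other holds in games that we call \emph{divisible}, which include
all games with a public randomization device.

\begin{thm}[Informal version of Theorems~\ref{thm:main} and~\ref{thm:sharp}]
If $Q_T$ is empty, then $e_T(n)=\Omega(n)$. If $Q_T$ is not empty and the game
is divisible, then $e_T(n)=O(n^{2/3})$, and $Q_T$ is the set of limit payoffs of
sublinear-entropy equilibria. There is a divisible four-player game with
$e_T(n)=\Theta(n^{2/3})$.
\end{thm}

One would like to remove divisibility from this statement. We show that this is
impossible as soon as there are three players.

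\begin{thm}[Informal version of Theorems~\ref{thm:nogap} and~\ref{thm:undec}]
For every $f(n)=o(n)$, some three-player game has a player whose required
entropy is $o(n)$ but exceeds $f(n)$ infinitely often. For three players it is
undecidable whether $e_A(n)$ is $O(1)$ or $\Omega(n)$. For a proper subset $T$,
the games with $e_T(n)=o(n)$ are not even recursively enumerable.
\end{thm}

In particular, the length of the auxiliary equilibrium in Arthaud's theorem has
no computable bound, and for subsets no characterization by a finite certificate
covers all games. One question remains open: outside the cases of
Theorem~\ref{thm:law}, we do not determine the exact growth of a sublinear
$e_T(n)$, and in particular when it is bounded.

\paragraph{Roadmap}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:law} treats the
games in which the 0--1 law survives, Section~\ref{sec:general} gives the
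general characterization, and Section~\ref{sec:three} gives the impossibility
results. All proofs are in the appendices.

\subsection{Our techniques: paying players to mix}
As in~\cite{HNU16,Art23}, our equilibria have a long phase in which $T$ does not
mix, followed by a short phase of rewards. The new difficulty is that players
outside $T$ may have to mix between actions of different values, so that
non-rewardable players are best responding. To keep them indifferent, their
future reward must depend on the action they draw. These adjustments accumulate
like a random walk, and the final phase must be long enough to pay the balance
on \emph{every} path.

We steer the balance with Blackwell's approachability argument~\cite{Bla56}.
This handles every direction except the coordinate axes, because a player cannot
be given incentives without moving their own payoff. Along each axis we use a
corrective profile, whose side effects on the other players are paid for in
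advance from an account that is updated multiplicatively. With update rate
$\ell$, the account reaches size $\ell^{-2}$ and the walk escapes by $\ell n$.
Equating the two gives $n^{2/3}$. The matching lower bound is a change of
measure.

Without public randomization, the possible rewards may form a countable set.
Exact indifference then becomes an arithmetic condition on the mixing
probabilities. We build games in which it forces these probabilities to solve a
given system of Diophantine equations.

\subsection{Further related work}
\paragraph{Folk theorems}
Final reward phases go back to Beno\^it and Krishna~\cite{BK87}. The recursion
defining $Q_T$ follows the iterations of Smith~\cite{Smi95},
Gonz\'alez-D\'iaz~\cite{Gon06} and Fudenberg, Levine and
Takahashi~\cite{FLT07}. Non-rewardable players behave like short-run players,
and our condition on each coordinate is a form of the bounds of Fudenberg, Kreps
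and Maskin~\cite{FKM90} and of the half-space method of Fudenberg and
Levine~\cite{FL94}. H\"orner and Renault~\cite{HR23} adapt recursive methods to
finite horizons, and H\"orner and Takahashi~\cite{HT16} find fractional rates of
convergence for discounted payoff sets. These works do not constrain entropy.

\paragraph{Bounded entropy off equilibrium}
Neyman and Okada~\cite{NO00} and Gossner and Vieille~\cite{GV02} determine what
a player with limited randomness can guarantee in a zero-sum game. We need only
an elementary bound of this type, a variant of the one in~\cite{Art23}.

\paragraph{Undecidability}
Undecidable equilibrium problems are known for stochastic games, by simulation
of counter machines~\cite{UW11}. Our games have no state, and we reduce from
Hilbert's tenth problem. The way we model the integers on an elliptic curve over
a function field is due to Denef~\cite{Den78}.

\section{Preliminaries}\label{sec:prelim}
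The stage game $G$ has players $A=\{1,\dots,m\}$, finite action sets $S_i$ with
$|S_i|\ge2$, and payoffs $u_i:S\to[-B,B]$, where $S=\prod_iS_i$. We write $s$
for pure profiles, $\alpha,\beta$ for mixed profiles, and
$b_i(\alpha)=\max_{a\in S_i}u_i(a,\alpha_{-i})$. Player $i$ \textbf{best
responds} in $\alpha$ if $u_i(\alpha)=b_i(\alpha)$, and is \textbf{indifferent}
in $\alpha$ if $u_i(a,\alpha_{-i})$ is the same for all $a\in\supp\alpha_i$. A
payoff profile is \textbf{feasible} if it lies in $\conv u(S)$.

\begin{defi}
A profile is \textbf{$T$-pure} if no player of $T\subseteq A$ mixes in it. For a
set $Y$ of profiles, $Y_T$ is the set of its $T$-pure members. The
\textbf{minmax} and the \textbf{$T$-pure minmax} of player $i$ are
\[
\tilde v_i=\min_\alpha b_i(\alpha),\qquad
v_{T,i}=\min_{\alpha\ T\text{-pure}}b_i(\alpha).
\]
\end{defi}

In the repeated game $G^n$, a strategy profile $\sigma$ assigns a mixed profile
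$\sigma(h)$ to each history $h$ of realized actions, and payoffs are summed over
the rounds. \emph{Equilibrium} always means Nash equilibrium. We write $E_n$ for
the set of equilibrium payoffs of $G^n$, with $E_0=\{0\}$. A history is
\textbf{on path} if it has positive probability, and $x(h)$ is the expected
payoff profile in the rounds after $h$.

\begin{defi}
Let $\H$ be Shannon entropy in bits and
$\H_T(\alpha)=\sum_{j\in T}\H(\alpha_j)$. Writing $h_t$ for the first $t$ rounds
of $h$, put
\[
\H_T(\sigma)=\max_{h\in S^{n-1}}\sum_{t=0}^{n-1}\H_T(\sigma(h_t)),\qquad
e_T(n)=\min\{\H_T(\sigma):\sigma\text{ is an equilibrium of }G^n\}.
\]
\end{defi}

Up to a factor $|T|$, $\H_T(\sigma)$ is the sum over $T$ of the entropies used
in~\cite{HNU16,Art23}. Playing one equilibrium after another, with the second
ignoring the history of the first, gives an equilibrium. Hence
$E_n+E_k\subseteq E_{n+k}$ and $e_T$ is subadditive. By Fekete's lemma,
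$e_T(n)/n$ converges to its infimum, so $e_T(n)$ is either $o(n)$ or
$\Omega(n)$.

\section{Constant or linear entropy}\label{sec:law}
Let $R$ be the set of \textbf{rewardable} players, those $i$ with
$x_i>n\tilde v_i$ for some $n$ and some $x\in E_n$. Let $Y$ be the set of
profiles in which all players outside $R$ best respond. The two results below
are proved in Appendix~\ref{app:law}.

\begin{thm}\label{thm:law}
Suppose that $R\subseteq T$ or $|A\setminus R|\le1$. If some
$q\in\conv u(Y_T)$ satisfies $q\ge v_T$, then $e_T(n)=O(1)$. Otherwise
$e_T(n)=\Omega(n)$.
\end{thm}

The hypothesis always holds when $T=A$, and it holds for every $T$ when $m=2$.
These are the cases settled in~\cite{Art23}.

\begin{cor}\label{cor:generic}
Fix the action sets. For almost every choice of payoffs and every $T$, we have
$e_T(n)=O(1)$ in each of the following cases, and $e_T(n)=\Omega(n)$ otherwise:
\begin{itemize}
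\item $G$ has a $T$-pure equilibrium;
\item some equilibrium of $G$ pays some player more than their minmax, and some
feasible payoff profile is at least $v_T$.
\end{itemize}
\end{cor}

\section{General case}\label{sec:general}
We first describe, in terms of the stage game, the profiles that may be played
on path. Fix an equilibrium $\alpha^0$ of $G$ and let $x^0=u(\alpha^0)$.

\begin{defi}
Let $P_0$ be the set of equilibria of $G$. Given $P_k$, let
\begin{itemize}
\item $R_k$ be the set of players $i$ with $u_i(\alpha)>\tilde v_i$ for some
$\alpha\in P_k$;
\item $D_k$ be the set of players whose payoff is not constant on $P_k$;
\item $L_k$ be the linear span of $u(P_k)-x^0$;
\item $P_{k+1}$ be the set of profiles in which the players outside $R_k$ best
respond and the players outside $D_k$ are indifferent.
\end{itemize}
These sets increase with $k$, so they are constant from $k=2m+1$ on. Call their
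final values $P$, $R^*$, $D$ and $L$.
\end{defi}

A player outside $R_k$ best responds throughout $P_k$, and so earns exactly
$\tilde v_i$ there. Thus $D_k\subseteq R_k$. The set $D_k$ consists of the
coordinates that do not vanish identically on $L_k$. The set $P$ is compact,
since a limit of profiles has no larger support.

\begin{defi}
A \textbf{settlement} for $\alpha\in P$ is a map $d:\supp\alpha\to x^0+L$ with
\begin{equation}\label{eq:settle}
\E_{s\sim\alpha}[d_i(s)\mid s_i=a]=u_i(a,\alpha_{-i})
\qquad\text{for all }i\in A,\ a\in\supp\alpha_i.
\end{equation}
\end{defi}

If $d(s)$ is deducted from the payoff promised to the players when $s$ is drawn,
then each player is equally well off with every action of their support.

\begin{defi}\label{def:Q}
$Q_T$ is the set of $q\in\R^m$ such that
\begin{enumerate}
\item[(i)] $q\ge v_T$;
\item[(ii)] $q\in\conv u(P_T)$;
\item[(iii)] for every player $i$ and sign $\varepsilon\in\{-1,1\}$, some
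$\beta\in P_T$ has a settlement $d$ with $\varepsilon(d_i(s)-q_i)\le0$ for all
$s\in\supp\beta$.
\end{enumerate}
\end{defi}

All these definitions are first-order formulas over the reals in the payoffs of
$G$. By Tarski's theorem, emptiness of $Q_T$ is decidable for rational or
algebraic payoffs.

\begin{defi}
$G$ is \textbf{divisible} if, for some $n\ge1$, the set $E_n$ has non-empty
interior in the affine space $nx^0+L$.
\end{defi}

\begin{prop}\label{prop:div}
Suppose that a player $j\notin D$ has two actions that are interchangeable for
all payoffs, and plays one of them with probability $1$ in some equilibrium of
$G$. Then $G$ is divisible.
\end{prop}

A public randomization device can be modeled as an extra player with two actions
and constant payoff, whose action affects nobody. Every game with such a player
is therefore divisible, whether or not that player belongs to $T$. The
proposition and the next two theorems are proved in Appendix~\ref{app:general}.

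\begin{thm}\label{thm:main}
Let $G$ be any game and $T\subseteq A$.
\begin{enumerate}
\item[(a)] Every limit of average payoffs of equilibria with entropy
$\H_T=o(n)$ lies in $Q_T$. In particular, if $Q_T=\emptyset$ then
$e_T(n)=\Omega(n)$.
\item[(b)] If $G$ is divisible and $q\in Q_T$, then $G^n$ has equilibria with
entropy $\H_T=O(n^{2/3})$ and payoff $nq+O(n^{2/3})$.
\end{enumerate}
\end{thm}

\paragraph{All players requiring linear entropy}
Taking $T$ to be a singleton, we find that in a divisible game every player
needs $\Omega(n)$ entropy in every equilibrium if and only if
$Q_{\{i\}}=\emptyset$ for all $i$. This answers Question~2 of~\cite{Art23} for
these games, for any number of players.

\paragraph{Optimality of the exponent}
The 0--1 law fails for subsets, and the bound in Theorem~\ref{thm:main} cannot
be improved.

\begin{thm}\label{thm:sharp}
There is a divisible four-player game with payoffs in $\{-1,0,1\}$ such that
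$e_T(n)=\Theta(n^{2/3})$ whenever $3\in T$ and $1\notin T$.
\end{thm}

\section{Three-player games without public randomization}\label{sec:three}
We finally show that Theorem~\ref{thm:main} has no counterpart for arbitrary
games. The proofs are in Appendix~\ref{app:three}.

\begin{thm}\label{thm:nogap}
For every function $f(n)=o(n)$, there is a three-player game such that
$e_{\{3\}}(n)=o(n)$ and $e_{\{3\}}(n)>f(n)$ for infinitely many $n$.
\end{thm}

\begin{thm}\label{thm:undec}
Consider three-player games.
\begin{enumerate}
\item[(a)] For payoffs in $\Z[\pi,1/\pi]$, it is undecidable whether
$e_A(n)=O(1)$.
\item[(b)] For integer payoffs, deciding whether $e_A(n)=O(1)$ is at least as
hard as deciding whether an integer polynomial has a rational zero.
\item[(c)] For payoffs in $\Z[\pi,1/\pi]$, the property $e_{\{3\}}(n)=o(n)$ is
$\Pi^0_2$-hard. In particular it is not recursively enumerable.
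\end{enumerate}
\end{thm}

The existence of rational zeros is shown to be undecidable in the recent
preprints~\cite{Ope26,BB26}. Given that result, part~(b) yields undecidability
for integer payoffs. Parts (a) and (c) do not depend on it. The number $\pi$ is
used only as a computable transcendental number, so first-order statements about
these payoffs remain decidable.

\appendix
\section{Technical lemmas}
The three lemmas of this appendix adapt arguments of~\cite{Art23}.

\begin{lmm}\label{lmm:basic}
Let $\sigma$ be an equilibrium, let $h$ be an on-path history with $k\ge1$
rounds left, and let $\alpha=\sigma(h)$. Then $x(h)\in E_k$, and for every
player $i$,
\begin{align}
x_i(h)&=u_i(a,\alpha_{-i})+\E_{s\sim\alpha}[x_i(hs)\mid s_i=a]
\quad\text{for all }a\in\supp\alpha_i,\label{eq:indiff}\\
x_i(h)&\ge b_i(\alpha)+(k-1)\tilde v_i,\label{eq:ir}\\
x_i(h)&\ge kv_{T,i}-2B\,\H_T(\sigma).\label{eq:irT}
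\end{align}
\end{lmm}
\begin{proof}
A profitable deviation after $h$ would be profitable in the whole game. This
gives $x(h)\in E_k$ and~\eqref{eq:indiff}. For the two inequalities, let $i$
best respond in each round from $h$ on. This gives~\eqref{eq:ir} at once. For
any profile $\beta$ we have $1-\max_a\beta_j(a)\le\H(\beta_j)$, so $\beta$ is
within total variation $\H_T(\beta)$ of a $T$-pure profile. Hence
$b_i(\beta)\ge v_{T,i}-2B\,\H_T(\beta)$, and summing gives~\eqref{eq:irT}.
\end{proof}

An \textbf{$(N,k)$-plan} prescribes a profile at each history of length less
than $N$ that it reaches with positive probability, and an equilibrium of $G^k$
after each such history of length $N$. The payoffs $x(h)$ are defined as before.

\begin{lmm}\label{lmm:plan}
Suppose that in the first $N$ rounds of an $(N,k)$-plan all profiles are
$T$-pure and~\eqref{eq:indiff} holds. Suppose also that each player $i$ either
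best responds in all these profiles, or has
\[
x_i(h)\ge(N-t)v_{T,i}+k\tilde v_i+2B
\]
at every reached history $h$ of length $t<N$. Then the plan extends to an
equilibrium of $G^{N+k}$ with $\H_T\le k\log_2|S|$.
\end{lmm}
\begin{proof}
Consider the first of the $N$ rounds, if any, in which someone leaves their
support. If a single player $i$ does so, play a $T$-pure profile attaining
$v_{T,i}$ until round $N$, and a profile attaining $\tilde v_i$ afterwards. If
several do, play a fixed pure profile. The entropy bound is clear.

By leaving the support of $\alpha$ at a history $h$ of length $t$, player $i$
gets at most $b_i(\alpha)+(N-t-1)v_{T,i}+k\tilde v_i$. This is at most $x_i(h)$.
In the second case of the hypothesis, this is because
$b_i(\alpha)\le2B+v_{T,i}$. In the first case, the plan gives $i$ exactly
$b_i(\alpha)$ now, at least $v_{T,i}$ per round until round $N$, and at least
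$k\tilde v_i$ afterwards. With~\eqref{eq:indiff}, backward induction shows that
no deviation is profitable.
\end{proof}

\begin{lmm}\label{lmm:avg}
Let $W$ be a compact set containing every on-path profile of every equilibrium.
If $q$ is a limit of average payoffs of equilibria with $\H_T=o(n)$, then
$q\ge v_T$ and $q\in\conv u(W_T)$.
\end{lmm}
\begin{proof}
The inequality follows from~\eqref{eq:irT}. Let $\mu_n$ be the law of the mixed
profile used in a uniformly random round. Along a subsequence, $\mu_n$ converges
weakly to a probability measure $\mu$ on $W$. Then $\int\H_T\,d\mu=0$, so $\mu$
is carried by the compact set $W_T$, and $q=\int u\,d\mu$.
\end{proof}

\section{Constant or linear entropy proofs}\label{app:law}
By concatenation, there is a single equilibrium $\sigma^*$ whose average payoff
exceeds the minmax of every player of $R$. By~\eqref{eq:indiff}
and~\eqref{eq:ir}, a player $j\notin R$ best responds and earns exactly
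$\tilde v_j$ in every on-path profile. Conversely, Lemma~\ref{lmm:plan} with
$N=1$ and $T=\emptyset$ shows that a profile of $Y$ in which everyone is
indifferent occurs on path: follow it by enough copies of $\sigma^*$.

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Necessity is Lemma~\ref{lmm:avg} with $W=Y$. For sufficiency, we first write
$q=\sum_l\gamma_lu(\alpha^l)$ as a finite convex combination in which
$\alpha^l\in Y_T$ and all players are indifferent in $\alpha^l$.

If $R\subseteq T$, every profile of $Y_T$ has this property. If $R=A$, we can
use pure profiles. Suppose that $A\setminus R=\{j\}$. A pure profile maximizing
$u_j$ lies in $Y$, so it occurs on path, and hence $\max u_j=\tilde v_j$. Any
$\alpha\in Y$ has $u_j(\alpha)\ge\tilde v_j$, so every $s\in\supp\alpha$
maximizes $u_j$ and lies in $Y$. Again we can use pure profiles.

Now schedule the $\alpha^l$ by always choosing the one that is furthest behind
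its quota. Each is used $\gamma_lt+O(1)$ times in the first $t$ rounds, so
rounds $t+1,\dots,N$ pay $(N-t)q+O(1)$. Follow this schedule by a large enough
constant number of copies of $\sigma^*$, and apply Lemma~\ref{lmm:plan}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let $R'$ be a non-empty proper subset of $A$ and let $j\notin R'$. Fix two
different pure profiles of $R'$, and consider the two games they induce on
$A\setminus R'$. Almost every game has finitely many equilibria~\cite{Har73}.
Adding a constant to the payoffs of $j$ in the first induced game changes no
equilibrium of either game. By Fubini's theorem, for almost all payoffs no
equilibrium of the first pays $j$ the same as an equilibrium of the second. If
$R=R'$, however, all these equilibria occur on path and pay $\tilde v_j$. So
almost every game has $R=\emptyset$ or $R=A$, and Theorem~\ref{thm:law} applies
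to every $T$.

If all equilibria of $G$ pay $\tilde v$, then $E_n=\{n\tilde v\}$ by induction,
using~\eqref{eq:indiff} and~\eqref{eq:ir}. In that case $R=\emptyset$, and $Y_T$
is the set of $T$-pure equilibria, each of which pays at least $v_T$. Otherwise
$R=A$, and $\conv u(Y_T)$ is the feasible set.
\end{proof}

\section{General case proofs}\label{app:general}
\subsection{The necessary condition}
\begin{lmm}\label{lmm:onpath}
$E_k\subseteq kx^0+L$ for all $k$. At every on-path history $h$ of an
equilibrium, $\sigma(h)\in P$ and $d(s)=x(h)-x(hs)$ is a settlement for
$\sigma(h)$.
\end{lmm}
\begin{proof}
We use induction on the number $k$ of rounds left. Let $\alpha=\sigma(h)$. For
$s\in\supp\alpha$ we have $x(hs)\in(k-1)x^0+L$. If $i\notin D$, then
$x_i(hs)=(k-1)x^0_i$, so $i$ is indifferent by~\eqref{eq:indiff}. If
$i\notin R^*$, then moreover $x_i^0=\tilde v_i$, so $i$ best responds
by~\eqref{eq:ir}. Thus $\alpha\in P$, and
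$x(h)=u(\alpha)+\E\,x(hs)\in kx^0+L$. Finally, \eqref{eq:settle} is a rewriting
of~\eqref{eq:indiff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $q$ be such a limit. Conditions (i) and (ii) follow from
Lemma~\ref{lmm:avg} with $W=P$. Fix $i$ and $\varepsilon$. In the equilibrium of
$G^n$, follow the on-path history that in each round takes the outcome
maximizing $\varepsilon d_i(s)$, where $d$ is the settlement of
Lemma~\ref{lmm:onpath}. These $n$ maxima telescope to $\varepsilon q_in+o(n)$.
Each is at least $-B$, because $d_i$ has mean $u_i(\sigma(h))$. So for fixed
$\eta>0$, at least a constant fraction of them are at most
$\varepsilon q_i+\eta$. Only $o(n)$ rounds have entropy above $\eta$. We
therefore obtain profiles $\alpha^k\in P$ and settlements $d^k$ with
\[
\H_T(\alpha^k)\to0,\qquad \varepsilon(d^k_i(s)-q_i)\le\eta_k\to0
\quad\text{on }\supp\alpha^k.
\]
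Along a subsequence, $\alpha^k\to\beta\in P_T$.

The $d^k$ need not be bounded, so we average them before passing to the limit.
Write $\alpha^k_j=(1-\theta_k)\beta_j+\theta_k\gamma^k_j$ for all $j$, where the
$\gamma_j^k$ are mixed actions, $0<\theta_k<1$ and $\theta_k\to0$. Given
$s\in\supp\beta$, form $s'$ by replacing each $s_j$, independently and with
probability $\theta_k$, by a sample of $\gamma_j^k$. Put
$\bar d^k(s)=\E\,d^k(s')\in x^0+L$. Then
$\varepsilon(\bar d^k_i(s)-q_i)\le\eta_k$, and for $a\in\supp\beta_j$,
\[
\E_{s\sim\beta}[\bar d^k_j(s)\mid s_j=a]
=(1-\theta_k)u_j(a,\alpha^k_{-j})+\theta_ku_j(\gamma^k_j,\alpha^k_{-j})
\longrightarrow u_j(a,\beta_{-j}).
\]
The settlement for $\beta$ required in (iii) is a solution of a fixed finite
system of linear equations and inequalities. We have solved this system for
right-hand sides tending to the desired one. The feasible right-hand sides form
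a polyhedron, which is closed, so the system itself has a solution.
\end{proof}

\subsection{Divisible games}
For a profile $\alpha$, write $\delta_j(s)=u_j(s_j,\alpha_{-j})-u_j(\alpha)$.
This function depends only on $s_j$, has mean zero under $\alpha$, and vanishes
on $\supp\alpha$ if $j$ is indifferent. Norms below are Euclidean.

\begin{lmm}\label{lmm:ball}
Suppose that some $E_n$ contains a ball of positive radius in a translate of
$L_k$. Then there are $n_0$ and $c\in\R^m$ such that $c_i\ge n_0\tilde v_i+2$
for all $i\in R_k$ and, for every integer $K\ge1$,
\[
Kc+\{z\in L_k:|z|\le K\}\subseteq E_{Kn_0}.
\]
\end{lmm}
\begin{proof}
The whole ball is at least $n\tilde v$, so its center is strictly above
$n\tilde v_i$ for $i\in D_k$. For $i\in R_k\setminus D_k$ we have
$x_i^0>\tilde v_i$. Adding one round of $\alpha^0$ thus gives a strict margin to
all of $R_k$. Concatenating copies multiplies the center, the radius and the
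margins by the number of copies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:div}]
We may take $\alpha^0$ to be the equilibrium in the statement. Let
$x,x'\in E_n$. By Lemma~\ref{lmm:onpath}, $x_j=x'_j$. Play $\alpha^0$ with $j$
mixing arbitrarily between the two interchangeable actions, and continue with
$x$ or $x'$ according to the action of $j$ alone. This is an equilibrium, so
$E_{n+1}$ contains $x^0$ plus the segment $[x,x']$. Iterating and using
Carath\'eodory's theorem,
\begin{equation}\label{eq:conv}
mx^0+\conv E_n\subseteq E_{n+m}.
\end{equation}

We show by induction on $k$ that the hypothesis of Lemma~\ref{lmm:ball} holds.
For $k=0$ this follows from $E_1=u(P_0)$ and~\eqref{eq:conv}. Assume it for $k$,
and choose $f^j\in L_k$ with $f^j_j=1$ for each $j\in D_k$. Take $K$ large. For
$\alpha\in P_{k+1}$, play $\alpha$ and continue with an equilibrium of payoff
$Kc-\sum_{j\in D_k}\delta_j(s)f^j$. Then~\eqref{eq:indiff} holds, the players
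outside $R_k$ best respond, and the players of $R_k$ have a large margin. By
Lemma~\ref{lmm:plan} with $T=\emptyset$, we get
$Kc+u(P_{k+1})\subseteq E_{Kn_0+1}$. Now~\eqref{eq:conv} gives a ball in a
translate of $L_{k+1}$.
\end{proof}

\subsection{The sufficient condition}
The following proposition is the core of the upper bound.

\begin{prop}\label{prop:steer}
Let $q$ satisfy conditions (ii) and (iii) of Definition~\ref{def:Q}. For every
large $n$, there is a rule that chooses in each round $t$, as a function of the
history, a profile of $P_T$ and a settlement $d^t$ for it, such that
\[
z_t=\sum_{\tau=1}^t\bigl(d^\tau(s^\tau)-q\bigr)
\]
satisfies $|z_t|=O(n^{2/3})$ for all $t\le n$ and all outcomes
$s^1,\dots,s^t$ in the supports.
\end{prop}
\begin{proof}
By (ii), $q\in x^0+L$ and $P_T\ne\emptyset$. If $L=\{0\}$, take any profile of
$P_T$ and $d=q$. Assume from now on that $L\ne\{0\}$. All constants depend only
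on $G$, $T$ and $q$.

\emph{Axes.} For $j\in D$, let $\pi^j\in L$ be the non-zero vector with
$\langle\pi^j,z\rangle=z_j$ for all $z\in L$. Let
$\mathcal N=\{\pm\pi^j/|\pi^j|:j\in D\}$. For $\nu\in\mathcal N$, let $C_\nu$ be
the set of $j\in D$ for which $\pi^j$ is parallel to $\nu$. Then
\begin{equation}\label{eq:class}
\nu_j\ne0\quad\text{and}\quad z_j=\langle\nu,z\rangle\,\nu_j
\qquad\text{for }j\in C_\nu,\ z\in L.
\end{equation}
By (iii), we can fix $\beta^\nu\in P_T$ and a settlement $d^\nu$ for it with
$\langle\nu,d^\nu(s)-q\rangle\le0$ on $\supp\beta^\nu$. Let $\psi_\nu(s)\le0$ be
the conditional expectation of this quantity, under $\beta^\nu$, given the
actions of $C_\nu$. Let $g^\nu$ be the component of $u(\beta^\nu)-q$ orthogonal
to $\nu$. By~\eqref{eq:class}, $g^\nu_j=0$ for $j\in C_\nu$.

\emph{Accounts.} Put $\ell=n^{-1/3}$. The rule maintains a vector $y\in L$ and,
for each $\nu\in\mathcal N$, two numbers $r_\nu\ge0$ and $p_\nu\ge1$. Initially
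$y=0$, $r_\nu=0$ and $p_\nu=1$. We will ensure that $z_t$ stays close to
\[
Z=y+\sum_{\nu\in\mathcal N}\bigl(r_\nu\nu-(p_\nu-1)g^\nu\bigr).
\]

At the start of a round, take a unit vector $\lambda\in L$ with $y=|y|\lambda$,
and let $\nu$ be a point of $\mathcal N$ closest to $\lambda$. Then
$\langle\lambda,\nu\rangle\ge0$. For $j\in D\setminus C_\nu$, the distance from
$\lambda$ to each of $\pm\pi^j/|\pi^j|$ is at least half the minimum distance
between points of $\mathcal N$. So the component of $\pi^j$ orthogonal to
$\lambda$ has norm bounded below. Rescaling it gives $f^j\in L$ with
$\langle\lambda,f^j\rangle=0$, $f^j_j=1$ and $|f^j|=O(1)$. With the functions
$\delta_j$ of the profile chosen below, put
\[
\phi(s)=\sum_{j\in D\setminus C_\nu}\delta_j(s)f^j,\qquad
\delta(s)=\sum_{j\in C_\nu}\frac{\delta_j(s)}{\nu_j}.
\]
Both are bounded. For large $n$ we have $\ell|\delta|\le1/2$ and
$\ell^2\le1/2$. There are two kinds of rounds.

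\emph{Ordinary round, when $p_\nu\le\ell^{-2}$.} By (ii), some $\alpha\in P_T$
has $\langle\lambda,u(\alpha)-q\rangle\le0$. Play $\alpha$, with
\[
d(s)=u(\alpha)+\phi(s)+\delta(s)\,(\nu-\ell p_\nu g^\nu).
\]
Conditionally on $s_i$, every $\delta_j$ with $j\ne i$ has mean zero. Hence the
conditional mean of $d_i$ is $u_i(\alpha)+\delta_i(s)$, and $d$ is a settlement.
For $i\in C_\nu$ this uses $g^\nu_i=0$, and for $i\notin D$ it uses
$\delta_i=0$. After observing $s$, update simultaneously
\begin{gather*}
y\leftarrow y+u(\alpha)-q+\phi(s)+\min(r_\nu+\delta(s),0)\,\nu,\\
r_\nu\leftarrow\max(r_\nu+\delta(s),0),\qquad
p_\nu\leftarrow\max\bigl(p_\nu(1+\ell\delta(s)),1\bigr).
\end{gather*}
The maximum in the last update adds at most $\ell|\delta(s)|$, so $Z$ changes by
$d(s)-q+O(\ell)$.

\emph{Corrective round, when $p_\nu>\ell^{-2}$.} Play $\beta^\nu$, with
\[
d(s)=q+g^\nu+\psi_\nu(s)\,\nu+\phi(s).
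\]
For $i\in C_\nu$, equation~\eqref{eq:class} shows that $d_i$ and $d^\nu_i$ have
the same conditional mean given $s_i$. For $i\notin C_\nu$, the function
$\psi_\nu$ is independent of $s_i$ and has mean
$\langle\nu,u(\beta^\nu)-q\rangle$, so the conditional mean of $d_i$ is
$u_i(\beta^\nu)+\delta_i(s)$. Thus $d$ is a settlement. Update
\[
y\leftarrow y+\psi_\nu(s)\,\nu+\phi(s),\qquad p_\nu\leftarrow p_\nu-1.
\]
Then $Z$ changes by exactly $d(s)-q$.

\emph{Bounds.} In both kinds of rounds, the increment of $y$ is bounded and has
non-positive inner product with $y$. So $|y|^2=O(n)$ throughout. The rule also
keeps $1\le p_\nu\le2\ell^{-2}$. We claim that after $t$ rounds,
\[
\ell r_\nu\le\ln p_\nu+C\ell^2t
\]
for a constant $C$. This is clear whenever $r_\nu=0$. In an ordinary round for
$\nu$ that leaves $r_\nu>0$, the left side changes by $\ell\delta$, while
$\ln p_\nu$ changes by at least
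$\ln(1+\ell\delta)\ge\ell\delta-\ell^2\delta^2$. In a corrective round for
$\nu$, the left side is unchanged and $\ln p_\nu$ drops by at most
$2/p_\nu\le2\ell^2$. Other rounds change neither $r_\nu$ nor $p_\nu$. This
proves the claim, and so $r_\nu=O(\ell^{-1}\log n+\ell n)$. Altogether,
\[
|z_t|\le|Z|+O(\ell n)
=O\bigl(\sqrt n+\ell^{-1}\log n+\ell^{-2}+\ell n\bigr)=O(n^{2/3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $n_0$ and $c$ from Lemma~\ref{lmm:ball}, applied to $L$. Choose an integer
$K=O(n^{2/3})$ with $K\ge|z_t|+2B$ for all the vectors $z_t$ of
Proposition~\ref{prop:steer}. Follow the rule for $N=n-Kn_0$ rounds, and then
play an equilibrium of $G^{Kn_0}$ with payoff $Kc-z_N$. By backward induction
and~\eqref{eq:settle}, after $t\le N$ rounds we have
\[
x(h)=(N-t)q+Kc-z_t,
\]
and~\eqref{eq:indiff} holds for $t<N$. The players outside $R^*$ best respond in
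the first $N$ rounds. For $i\in R^*$, condition (i) gives
$x_i(h)\ge(N-t)v_{T,i}+Kn_0\tilde v_i+2B$. Lemma~\ref{lmm:plan} now yields an
equilibrium with entropy $O(K)$ and payoff $Nq+Kc$.
\end{proof}

\subsection{A game requiring entropy $n^{2/3}$}
Player~1 chooses $a\in\{-1,1\}$. Player~2 chooses \emph{stay} or \emph{leave}.
Player~3 chooses \emph{run}, \emph{wait}, \emph{heads} or \emph{tails}. Player~4
has two \emph{pass} actions, which pay $0$, and five bets, which pay
\[
\pm a\,\ind{\text{run}},\qquad
\pm(\ind{\text{heads}}-\ind{\text{tails}}),\qquad
\ind{\text{wait and leave}}.
\]
The other payoffs are $u_3=-u_4$ and
\[
u_1=a\,\ind{\text{not wait}},\qquad
u_2=\ind{\text{stay}}\,\bigl(\ind{\text{heads or tails}}-\ind{\text{wait}}\bigr).
\]

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Player~3 guarantees $0$ by tossing a fair coin between heads and tails, and
player~4 guarantees $0$ by passing. So both have minmax $0$, and both get $0$
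whenever both best respond. By induction, neither belongs to any $R_k$. Hence no
bet has positive expectation in an on-path profile, which means that
\begin{itemize}
\item heads and tails are equally likely;
\item if run has positive probability, then $a$ is uniform;
\item if wait has positive probability, then player~2 stays.
\end{itemize}

\emph{Upper bound.} The profile $(1,\text{stay},\text{fair coin},\text{pass})$
is an equilibrium of $G$ with payoff $(1,1,0,0)$, so the game is divisible by
Proposition~\ref{prop:div}. Letting player~3 wait with probability $1/2$, and
toss the coin otherwise, gives an equilibrium with payoff $(1/2,0,0,0)$. Thus
$D=R^*=\{1,2\}$. It follows that
\[
\alpha=(\text{uniform},\text{stay},\text{run},\text{pass}),\qquad
\beta=(1,\text{stay},\text{wait},\text{pass})
\]
lie in $P_T$. Their payoffs are $0$ and $(0,-1,0,0)$, so
$x^0+L=\R^2\times\{0\}^2$. We check that $0\in Q_T$. Condition (i) holds because
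$b_i(\beta)=0$ for all $i$, and (ii) because $u(\alpha)=0$. For (iii), use the
settlement $(a,0,0,0)$ of $\alpha$ when $i=2$, and the constant settlement
$(0,-1,0,0)$ of $\beta$ otherwise. Theorem~\ref{thm:main} gives
$e_T(n)=O(n^{2/3})$.

\emph{Lower bound.} Let $\sigma$ be an equilibrium of $G^n$ with
$\H_T(\sigma)\le K$, where $K\ge1$ is an integer. In round $t$ on path, let
$\rho_t$, $\omega_t$ and $\kappa_t$ be the probabilities that player~3 runs,
waits, and plays heads or tails. That round costs player~3 entropy at least
$\kappa_t$, so $\sum_t\kappa_t\le K$ on every on-path history. Player~2 earns at
most $\kappa_t-\omega_t$ in round $t$, and can always guarantee $0$ by leaving.
So, given any on-path history, the expected sum of the remaining $\omega_t$ is
at most $K$. Given the past, any block of $J=8K$ consecutive rounds therefore
satisfies
\begin{equation}\label{eq:block}
\E\sum_{t\in\text{block}}\rho_t\ge J-2K=\tfrac34J.
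\end{equation}

The expected payoff of player~1 in round $t$ is $0$ if $\rho_t>0$, and has
absolute value at most $\kappa_t$ otherwise. Hence the martingale
\[
M_t=\sum_{\tau<t}u_1(\sigma(h_\tau))+x_1(h_t)
\]
satisfies $|M_t|\le K$. If $\rho_t>0$, then by~\eqref{eq:indiff} the mean of
$M_t-M_{t-1}$, given the past and the action $a$ of player~1, is
$-a(\rho_t+\kappa_t)$.

Let $\eta=1/(5\sqrt J)$. Change the law of play so that, whenever $\rho_t>0$,
player~1 chooses $-1$ with probability $1/2+\eta$. This does not change which
histories are on path. Write $\E'$ for the new expectation. The conditional
drift of $M$ in round $t$ is now at least $2\eta\rho_t$, so
\[
\E'\sum_{t=1}^n\rho_t\le K/\eta.
\]
Within one block, given the past, the likelihood ratio of the new law to the old
has second moment at most $(1+4\eta^2)^J\le e^{4/25}$. By Cauchy--Schwarz, the
two laws are within total variation $\frac12(e^{4/25}-1)^{1/2}<\frac14$.
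By~\eqref{eq:block}, each block contributes at least $J/2$ to
$\E'\sum_t\rho_t$. If $J\le n$, there are at least $n/(2J)$ disjoint blocks, so
$n/4\le K/\eta$, that is, $n\le20K\sqrt{8K}$. This also holds if $J>n$. Hence
$K=\Omega(n^{2/3})$.
\end{proof}

\section{Three-player games proofs}\label{app:three}
\subsection{The games of a Diophantine system}
Let $\xi\in(0,1)$ be either transcendental or equal to $2/3$, and consider the
ring
\[
\Lambda=\{a/b:\ a\in\Z[\xi],\ b\in1+\xi\Z[\xi]\}.
\]
Every element of $1+\xi\Lambda$ is a unit of $\Lambda$. For $\xi=2/3$, the ring
$\Lambda$ consists of the rationals with odd denominator. For transcendental
$\xi$, we identify its elements with rational functions of $\xi$. These are
regular at $0$, and those that vanish at $0$ form the ideal $\xi\Lambda$.

A \textbf{system} $\Sigma$ is a finite set of equations of degree at most $2$ in
unknowns $z_1,\dots,z_r$, with coefficients in $\Z[\xi]$. A \textbf{solution}
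always means a solution with all $z_j\in\Lambda$ and $z_j\ge0$. Equations of
higher degree can be put in this form by giving names to monomials. To a
solution we associate the distribution $y$ on $\{0,\dots,r\}$ given by
\[
y_0=\frac1{1+\xi\sum_jz_j},\qquad y_j=\xi z_jy_0\quad(j\ge1).
\]
Substituting $z_j=y_j/(\xi y_0)$ and multiplying by $(\xi y_0)^2$ turns each
equation into a homogeneous one, $\sum_{i,j}c_{ij}y_iy_j=0$, with
$c_{ij}\in\Z[\xi]$. The \textbf{tests} are the following functions of $(k,j)$
and their negatives:
\[
(r+2)\ind{k=i}-1-\ind{j=i}\quad(0\le i\le r),\qquad
\sum_{i=0}^rc_{ij}\bigl((r+2)\ind{k=i}-1\bigr)\quad(\text{one per equation}).
\]

We now define a game $G_0(\Sigma)$. Player~1 chooses $k\in\{0,\dots,r\}$ or
$k=\emph{out}$. Player~2 chooses a \emph{coin} $b\in\{0,1\}$ or a \emph{claim}
$(l,j)\in\{0,\dots,r\}^2$. Player~3 chooses a coin $c\in\{0,1\}$, an action
\emph{accept} $l'$ with $l'\in\{0,\dots,r\}$, or a test $\tau$. With
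$\chi=(b-\xi)(c-\xi)$, the payoffs $(u_2,u_3)$ are
\[
\begin{array}{c|cccc}
 &\text{coin }c&\text{accept }l'=l&\text{accept }l'\ne l&\text{test }\tau\\\hline
\text{claim }(l,j)&(-1,0)&(0,0)&(-1,-1)&(-1,\tau(k,j))
\end{array}
\]
when player~2 claims. When player~2 plays a coin, they are $(\chi,-\chi)$
against a coin and $(0,-1)$ against anything else. If $k\ne\emph{out}$, player~1
earns $1$ when both opponents play coins, and earns
\[
\xi^{-1}\ind{j\ge1}\bigl(\ind{j=k}-\ind{j=l}\bigr)-\ind{j=1}
\]
when player~2 claims $(l,j)$ and player~3 accepts. In all other cases player~1
earns $0$.

The game $G_1(\Sigma)$ is the same, except that player~2 gets a bonus of $1$
whenever player~3 accepts, and player~3 gets a bonus of $1$ whenever player~2
claims. The bonuses do not affect best responses.

To \emph{toss} is to play coin $1$ with probability $\xi$ and coin $0$
otherwise. In both games, tossing guarantees $0$ to player~2 or~3 and holds the
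other to $0$. Player~1 guarantees $0$ with \emph{out}, and is held to $0$ by any
test. So $\tilde v=0$, and $v_{T,1}=0$ for all $T$.

\begin{lmm}\label{lmm:types}
Players 2 and 3 both best respond in exactly the following profiles.
\begin{itemize}
\item \textbf{Toss rounds}: both toss.
\item \textbf{Claim rounds}: for some label $l$, player~3 accepts $l$, player~2
claims $(l,j)$ with $j$ drawn from a distribution $y$ satisfying the homogeneous
equations, and player~1 plays each $k\in\{0,\dots,r\}$ with probability
$(1+y_k)/(r+2)$.
\end{itemize}
\end{lmm}
\begin{proof}
Ignore the bonuses, and recall that tossing always yields exactly $0$. If a
claim $(l,j)$ is a best response, then player~3 accepts $l$ with probability
$1$. For that to be a best response, player~2 must use only claims with label
$l$, and no test may have positive expectation. The tests say precisely that the
profile is a claim round. If player~2 uses only coins, then so does player~3,
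and the zero-sum game $\chi$ has tossing as its only equilibrium. The converse
is immediate.
\end{proof}

In a claim round, put $g_0=0$ and $g_k=y_k/\xi$ for $k\ge1$. Action $k$ then
earns player~1
\begin{equation}\label{eq:claimpay}
g_k-g_l-y_1.
\end{equation}

\begin{lmm}\label{lmm:sound}
Consider $G_0(\Sigma)$, or $G_1(\Sigma)$ when $\Sigma$ has no solution. In every
equilibrium of the $n$-round game, players 2 and 3 get $0$ and the payoff of
player~1 lies in $\Lambda$. Every on-path profile is a toss round, or a claim
round whose distribution comes from a solution.

If $\xi$ is transcendental, the solutions that occur belong to a finite set of
vectors of rational functions. This set depends on $n$ and on the polynomials
defining $\Sigma$, but not on the value of $\xi$.
\end{lmm}
\begin{proof}
We use induction on the number of rounds left. The continuation payoffs of
players 2 and 3 equal their minmax, so both best respond
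by~\eqref{eq:indiff} and~\eqref{eq:ir}, and Lemma~\ref{lmm:types} applies. In a
toss round they get $0$. By~\eqref{eq:indiff}, player~1 gets $0$ or $1$ plus a
$\Z[\xi]$-linear combination of continuation payoffs, which lies in $\Lambda$.

In a claim round, let $w(k,j)\in\Lambda$ be the continuation payoff of player~1,
with $w(k,j)=0$ when $y_j=0$. Player~1 uses all of $0,\dots,r$.
By~\eqref{eq:indiff} and~\eqref{eq:claimpay},
\[
y_k+\xi\sum_{j=0}^r\bigl(w(k,j)-w(0,j)\bigr)y_j=0\qquad(1\le k\le r).
\]
In matrix form this reads $(I+\xi W)(y_1,\dots,y_r)^\top=-\xi y_0w^0$, where $W$
and $w^0$ have entries in $\Lambda$. The determinant lies in $1+\xi\Lambda$, so
it is a unit. Hence
\[
(y_1,\dots,y_r)^\top=\xi y_0z,\qquad z=-(I+\xi W)^{-1}w^0\in\Lambda^r.
\]
In particular $y_0\ne0$, and $z$ is a solution. So we are in $G_0(\Sigma)$,
where players 2 and 3 get $0$. All the $y_j$ and $g_k$ lie in $\Lambda$, and so
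does the payoff of player~1.

In both cases, the payoff and the solution $z$ are obtained from the table of
continuation payoffs by one of finitely many rational formulas in $\xi$. The
last assertion follows by the same induction.
\end{proof}

\begin{lmm}\label{lmm:complete}
Let $z$ be a solution, with distribution $y$. For every $N\ge1$, both games have
an equilibrium consisting of $N$ claim rounds followed by $Ny_1+O(1)$ toss
rounds, in which player~1 has positive payoff and player~3 uses entropy at most
$(Ny_1+O(1))\log_2|S|$. The $O(1)$ terms do not depend on $N$.
\end{lmm}
\begin{proof}
Let $V_n$ be the set of payoffs of player~1 in $n$-round equilibria with only
toss rounds on path. We have $1\in V_1$ and $V_n+V_{n'}\subseteq V_{n+n'}$, so
$2\in V_2$. Also $1\in V_2$: player~1 plays \emph{out} in the first round, and
is held to $0$ in the second after a deviation. If $v,v'\in V_n$, letting the
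first coin of player~2 select the continuation shows that
$1+\xi v+(1-\xi)v'\in V_{n+1}$. Hence $\bigcup_n(V_n-V_n)$ is a group that
contains $1$ and is closed under multiplication by $\xi$. It therefore contains
$\Z[\xi]$. Given finitely many elements $w_i=v_i-v'_i$ of this group,
concatenation puts all the numbers $w_i+\sum_{i'}v'_{i'}$ in a single $V_n$.

Write $z_k=a_k/(1+\xi a)$ with $a,a_k\in\Z[\xi]$. Then
$g_k=z_ky_0=a_ky_0-ay_k$ for $k\ge1$. Define
\[
w(0,j)=0,\qquad w(k,j)=a\,\ind{j=k}-a_k\ind{j=0}\quad(k\ge1),
\]
so that $\sum_jy_jw(k,j)=-g_k$ for every $k$. By the first paragraph, there are
$M$ and $n'$ with $M+w(k,j)\in V_{n'}$ for all $k,j$. Each extra toss round
raises $M$ by $1$, so we can arrange $M\ge Ny_1+1/\xi+2B$ with $n'=Ny_1+O(1)$.

Play $N$ claim rounds with distribution $y$. The first label is $0$, and each
later label is the action of player~1 in the preceding round. If the last claim
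round has outcome $(k,j)$, continue with payoff $M+w(k,j)$ for player~1.
By~\eqref{eq:claimpay} and backward induction, when $t\ge1$ claim rounds remain
and the label is $l$, every action $k\in\{0,\dots,r\}$ gives player~1 the total
$M-g_l-ty_1\ge2B$. Players 2 and 3 best respond, and their continuation payoffs
do not depend on the outcomes. Apply Lemma~\ref{lmm:plan} with $T=\{3\}$.
\end{proof}

\begin{prop}\label{prop:G1}
In $G_1(\Sigma)$, we have $e_A(n)=O(1)$ if $\Sigma$ has a solution, and
$e_A(n)=\Omega(n)$ otherwise.
\end{prop}
\begin{proof}
If there is no solution, all on-path rounds are toss rounds by
Lemma~\ref{lmm:sound}. If there is one, Lemma~\ref{lmm:complete} and the bonuses
show that $R=A$. An accepted claim, with player~1 out, pays $(0,1,1)$. This is
at least $v_A$, since a test holds players 1 and 2 to $0$ and a coin of player~2
holds player~3 to at most $1$. Apply Theorem~\ref{thm:law}.
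\end{proof}

\begin{prop}\label{prop:G0}
In $G_0(\Sigma)$, let $\Delta$ be the infimum of $y_1$ over all solutions. Let
$\Delta_n$ be its infimum over the solutions that occur on path in $n$-round
equilibria. An empty infimum is taken to be $1$. Then
\[
e_{\{3\}}(n)\ge\tfrac12\H(\xi,1-\xi)\,\Delta_n\,n,
\]
and $e_{\{3\}}(n)=o(n)$ if and only if $\Delta=0$.
\end{prop}
\begin{proof}
Follow an on-path history in which player~1 plays $0$ in every claim round, and
the actions of the others always maximize the continuation payoff of player~1
given the action of player~1. Suppose it has $t$ toss rounds.
By~\eqref{eq:indiff} and~\eqref{eq:claimpay}, the equilibrium payoff of player~1
is at most $t-(n-t)\Delta_n$. It is also non-negative, so $t\ge\Delta_nn/2$.
This proves the inequality, and $\Delta_n\ge\Delta$. Conversely,
Lemma~\ref{lmm:complete} and subadditivity give
$\lim_ne_{\{3\}}(n)/n\le y_1\log_2|S|$ for every solution.
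\end{proof}

\subsection{Modeling the integers}
We use Denef's method~\cite{Den78}, on a curve chosen so that the relevant
points have coordinates in $\Lambda$. Let $\mathcal C$ be the elliptic curve
$Y^2=1-X^4$ with origin $(0,1)$. Its real points form a circle group,
parametrized as $(X(\theta),Y(\theta))$ for $\theta\in\R/\Z$. Here $X$ is the
lemniscatic sine rescaled to period $1$. It is odd, increases from $0$ to $1$ on
$[0,1/4]$, and equals $1$ only at $\theta=1/4$. The point $(0,-1)$ has order
$2$. The sum of $(X_1,Y_1)$ and $(X_2,Y_2)$ is given by Euler's formulas,
\[
\left(\frac{X_1Y_2+X_2Y_1}{1+X_1^2X_2^2},\quad
\frac{Y_1Y_2(1-X_1^2X_2^2)-2X_1X_2(X_1^2+X_2^2)}{(1+X_1^2X_2^2)^2}\right).
\]
Let $\xi=X(\theta)$ be transcendental, with $0<\theta<1/4$. Torsion points are
algebraic, so $\theta$ is irrational. Consider the equation
\begin{equation}\label{eq:twist}
(1-\xi^4)V^2=1-\xi^4Z^4.
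\end{equation}

\begin{lmm}\label{lmm:curve}
The elements $Z\in\Lambda$ for which~\eqref{eq:twist} holds with some
$V\in\Lambda$ are exactly the numbers $Z_k=X(k\theta)/\xi$ with $k$ an odd
integer. As a rational function of $\xi$, $Z_k$ does not depend on $\theta$, and
its value at $0$ is $k$.
\end{lmm}
\begin{proof}
Put $\eta=Y(\theta)$, so that $\eta^2=1-\xi^4$. Add $(\xi,\eta)$ repeatedly
using Euler's formulas. By induction, the denominators lie in $1+\xi\Lambda$,
and $(X(k\theta),Y(k\theta))$ lies in $\xi\Lambda\times\eta\Lambda$ for odd
$k>0$ and in $\xi\eta\Lambda\times\Lambda$ for even $k>0$. So $Z_k$
solves~\eqref{eq:twist} for odd $k>0$, and $Z_{-k}=-Z_k$. The formulas do not
depend on $\theta$, and $X(k\theta)/X(\theta)\to k$ as $\theta\to0$.

Conversely, let $Z,V\in\Lambda$ solve~\eqref{eq:twist}, and view them as
rational functions. Then $V(0)=\pm1$, and we may assume $V(0)=1$. The map
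$(X,Y)\mapsto(XZ(X),YV(X))$ is a morphism $\mathcal C\to\mathcal C$ over $\Q$
that fixes the origin. Every such morphism of an elliptic curve over $\Q$ is
multiplication by an integer $k$~\cite[Chapter~III]{Sil09}. Ours also fixes the
point $(0,-1)$ of order $2$, so $k$ is odd. Hence $Z=Z_k$.
\end{proof}

The real solutions of~\eqref{eq:twist} are bounded, uniformly for $\xi$ in a
compact subinterval of $(0,1)$. In the equations below all unknowns are
therefore bounded. We turn these equations into a system by shifting each
unknown other than $z_1$ by an integer, to make it non-negative, and then naming
monomials. All unknowns remain bounded, so $y_1$ is between two positive
constant multiples of $z_1$.

\subsection{Proofs of the impossibility results}
\begin{proof}[Proof of Theorem~\ref{thm:nogap}]
Let $\theta$ range over $I=[1/10,1/5]$, and let $\Sigma$ consist
of~\eqref{eq:twist} and $z_1=1-\xi Z$. Suppose that $\xi=X(\theta)$ is
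transcendental. By Lemma~\ref{lmm:curve}, the values of $z_1$ are the numbers
$1-X(k\theta)$ with $k$ odd. The odd multiples of $\theta$ are dense in $\R/\Z$,
so $\Delta=0$. By Proposition~\ref{prop:G0}, $e_{\{3\}}(n)=o(n)$ in
$G_0(\Sigma)$.

By Lemma~\ref{lmm:sound}, there is a finite non-empty set $\mathcal K_n$ of odd
integers, independent of $\theta$, such that $n$-round equilibria use only
solutions with $Z=Z_k$ and $k\in\mathcal K_n$. Define a continuous function on
all of $I$ by
\[
\mu_n(\theta)=\min_{k\in\mathcal K_n}\bigl(1-X(k\theta)\bigr).
\]
By Proposition~\ref{prop:G0}, there is a constant $c>0$ such that
$e_{\{3\}}(n)\ge cn\mu_n(\theta)$ for all $n$ and all $\theta\in I$ with
$X(\theta)$ transcendental.

If $\theta$ is rational with odd denominator, its multiples form a finite subset
of $\R/\Z$ that avoids $1/4$. Then $\inf_n\mu_n(\theta)>0$, and so
$cn\mu_n(\theta)>f(n)$ for all large $n$. Such $\theta$ are dense in $I$. Hence
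each of the open sets
\[
U_N=\{\theta\in I:\ cn\mu_n(\theta)>f(n)\text{ for some }n\ge N\}
\]
is dense. Only countably many $\theta\in I$ have $X(\theta)$ algebraic. By
Baire's theorem, some $\theta\in\bigcap_NU_N$ has $X(\theta)$ transcendental.
The corresponding game $G_0(\Sigma)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
We use the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat93}: from a
program enumerating a set of integers, one can compute an integer polynomial $F$
such that the set equals $\{k:F(k,t)=0\text{ for some integer vector }t\}$.
Replacing each $t_i$ by $(t_i-1)/2$ and clearing denominators, we may let the
$t_i$ range over odd integers. In particular, it is undecidable whether an
integer polynomial has a zero in odd integers.

(a) Take $\xi=1/\pi$, so that the payoffs of our games lie in $\Z[\pi,1/\pi]$.
Given an integer polynomial $F$ in $p$ variables, impose a copy
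of~\eqref{eq:twist} on each of $Z^{(1)},\dots,Z^{(p)}$, together with
\[
F(Z^{(1)},\dots,Z^{(p)})=\xi W
\]
for a new unknown $W$. By Lemma~\ref{lmm:curve}, the solutions in $\Lambda$ have
$Z^{(i)}=Z_{k_i}$ with $k_i$ odd, and $W$ exists if and only if
$F(k_1,\dots,k_p)=0$. Apply Proposition~\ref{prop:G1}.

(b) Take $\xi=2/3$. An integer polynomial $F$ has a rational zero if and only if
its homogenization vanishes at some point $(a_1,\dots,a_p,b)$ with
$a_i=z_i'-z_i''$ and $b=1+z_1$, where $z_1,z_i',z_i''$ are non-negative elements
of $\Lambda$. Apply Proposition~\ref{prop:G1}, and multiply the payoffs by a
common denominator.

(c) Take $\xi=1/\pi=X(\theta)$ again. The odd multiples of $\theta$ are dense
and avoid $1/4$. So we can compute odd integers $k_1,k_2,\dots$ with
$0<1-X(k_j\theta)<1/j$. Given a recursively enumerable set $U$ of positive
integers, compute a polynomial $F$ defining $\{k_j:j\in U\}$. Form the equations
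of part (a), with $Z^{(1)}$ corresponding to the free variable of $F$, and add
$z_1=1-\xi Z^{(1)}$. The values of $z_1$ are exactly the numbers
$1-X(k_j\theta)$ with $j\in U$. Hence $\Delta=0$ if and only if $U$ is infinite.
Infiniteness of a recursively enumerable set is $\Pi^0_2$-complete, and
Proposition~\ref{prop:G0} completes the reduction.
\end{proof}

\end{document}
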